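\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof \ }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\begin{center}
{\Large\bf Lifting Paley difference multisets over smaller fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Costa, Feng and Wang lifted the Paley difference multisets to $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DFs, $k\in\{p,p+1\}$, whose base blocks are multiples of one initial block. They require $q$ to exceed roughly $d^{2p}$, where $d$ has order $p/\lambda$. We prove that
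$$\log q\geq c\,p\,\min\{\log\log p,\ (\log p)^3/\sqrt{\lambda}\}$$
is enough, for an absolute constant $c$, still with one initial block. For $\lambda=1$ the threshold falls from about $p^{2p}$ to $(\log p)^{cp}$. For fixed $d$ it falls from an exponential in $p$ to $\exp(O(\sqrt p\log^3p))$. The same method lowers the Buratti--Pasotti bound for Wilson's $(q,k,1)$ difference families to $(\log k)^{ck}$.

\section{Introduction}

We write multisets in square brackets. Logarithms are natural unless a base is shown, and the constants in $O(\cdot)$ are absolute. If $d\mid q-1$, then $C_0^{d,q},\dots,C_{d-1}^{d,q}$ are the cyclotomic classes of index $d$ in $\F_q$, numbered by means of a fixed primitive element. A multiset on $\F_q^*$ with exactly $\lambda$ members in each class is a {\em $\lambda$-transversal}.

Let $N$ be a subgroup of a finite group $G$. A family of $k$-subsets of $G$, called {\em base blocks}, is a $(G,N,k,\lambda)$ {\em relative difference family} (DF) if the differences within its blocks cover each element of $G\setminus N$ exactly $\lambda$ times and avoid $N$. Such families produce $2$-designs.

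\begin{proposition}\label{prop:design}{\rm \cite{b98,b99}}
Suppose that a $(G,N,k,\lambda)$-DF exists, and let $\epsilon\in\{0,1\}$. If there is a $2$-$(|N|+\epsilon,k,\lambda)$ design, then there is a $2$-$(|G|+\epsilon,k,\lambda)$ design.
\end{proposition}

A $(G,k,\mu)$ {\em strong difference family} (SDF) is a family of multisets of size $k$ on $G$ whose differences cover every element of $G$, zero included, exactly $\mu$ times. Buratti \cite{b99} introduced SDFs in order to lift them to DFs in $G\times\F_q$. Buratti and Pasotti \cite{bp} and Momihara \cite{m} proved that this is possible, under a congruence condition, when $q>Q(\mu/\lambda,k-1)$. Here
$$Q(d,m)=\frac14\left(U+\sqrt{U^2+4d^{m-1}m}\right)^2,\qquad U=\sum_{h=1}^m\binom mh(d-1)^h(h-1).$$
Note that $Q(d,m)>d^{2m}$ for $d\geq2$ and $m\geq4$.

We study the two {\em Paley difference multisets}. Let $p$ be an odd prime power, and define $k$, $X$ and $n=|X|$ in one of the following ways.
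\begin{itemize}
\item[(I)] $k=p$, $X=C_0^{2,p}$ and $n=(p-1)/2$.
\item[(II)] $p\equiv3\pmod 4$, $k=p+1$, $X=C_0^{2,p}\cup\{0\}$ and $n=(p+1)/2$.
\end{itemize}
Take each element of $X$ twice, and in case (I) add one copy of $0$. This single multiset is an $(\F_p,k,2n)$-SDF \cite{b99}. Costa, Feng and Wang used its symmetry to improve on the general bound.

\begin{theorem}\label{thm:old}{\rm \cite[Section 3]{cfw}}
Let $n=\lambda d$ and let $q\equiv1\pmod{2d}$ be a prime power. An $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DF exists
\begin{itemize}
\item in case {\rm (I)}, if $q>Q(d,p-2)$;
\item in case {\rm (I)} with $p\equiv1,5\pmod{12}$ and $d$ even, if $q>Q(d/2,p-4)$;
\item in case {\rm (II)}, if $q>Q(d,p)$.
\end{itemize}
\end{theorem}

They also obtain the second bound, with a proviso, when $p$ is a power of $9$. Chang, Costa, Feng and Wang \cite{ccfw} extended the method to other SDFs and recovered the same bounds for the Paley multisets. We know of no better published bounds. Our main result is the following.

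\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. In case {\rm (I)} or {\rm (II)}, let $n=\lambda d$ and let $q\equiv1\pmod{2d}$ be a prime power with
\begin{equation}\label{eq:main}
\log q\geq c\,p\,\min\left\{\log\log p,\ \frac{(\log p)^3}{\sqrt\lambda}\right\}.
\end{equation}
Then there is an $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DF whose base blocks form a single orbit under the multipliers $(x,y)\mapsto(x,sy)$, $s\in C_0^{d,q}$.
\end{theorem}

For $d\geq3$, each bound in Theorem \ref{thm:old} has logarithm of order $p\log d$. The right side of (\ref{eq:main}) is $o(p\log d)$ as $p\to\infty$, uniformly in $d\geq3$. It is $O(p)$ for $\lambda\geq\log^6p$, and $O(\sqrt p\log^3p)$ for fixed $d$. The theorem covers all prime powers $p$ and $q$ in the stated range, and powers of $9$ need no proviso.

The earlier proofs choose the second coordinates of the initial block one at a time, by the form of Weil's theorem given in \cite{bp,cj}. The last coordinate must then satisfy about $p$ cyclotomic conditions, each of probability $1/d$. We choose the coordinates in groups. Between two groups we prescribe only which classes occur, and leave free which difference receives which class. This is much cheaper, provided that the candidates for the remaining groups stay well distributed.

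The means of keeping them so come from communication complexity. Our spread measures are the blockwise-dense distributions of \cite{glmwz}, and the splitting in Lemma \ref{lem:step} is the density-restoring partition of \cite{gpw}. The idea of preserving density through a discrepancy bound is taken from \cite{cfkmp}. Multiplicative characters were applied to two independent sources in \cite{cg}. We prove all the versions we need.

\section{Cyclotomic conditions on groups of elements}

Let $d\geq2$ divide $q-1$. Put $\ind(z)=i\in\Z_d$ for $z\in C_i^{d,q}$, put $\ind(0)=0$, and let $\chi(z)=e^{2\pi\sqrt{-1}\ind(z)/d}$.

\begin{lemma}\label{lem:weil}
Let $b_1,\dots,b_j\in\F_q$ be distinct.
\begin{itemize}
\item[$(1)$] If $\theta_1,\dots,\theta_j\in\Z_d$ are not all zero, then $\left|\sum_{z\in\F_q}\prod_i\chi(z-b_i)^{\theta_i}\right|\leq2j\sqrt q$.
\item[$(2)$] The number of $z\in\F_q$ with prescribed values of $\ind(z-b_1),\dots,\ind(z-b_j)$ differs from $q/d^j$ by at most $2j\sqrt q$.
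\end{itemize}
\end{lemma}

\Proof Let $\psi$ be a multiplicative character of order $d$, with $\psi(0)=0$. Let $f$ be a monic polynomial with at most $j$ distinct roots which is not a $d$th power. Weil's theorem \cite[Theorem 5.41]{ln} states that $|\sum_z\psi(f(z))|\leq(j-1)\sqrt q$. Our convention at $0$ affects at most $j$ terms, so (1) follows. Expanding the indicator of the conditions in characters gives (2). \qed

For the rest of this section $q\equiv1\pmod{2d}$, so that $\ind(-z)=\ind(z)$.

\subsection{Spread measures}

A vector $x\in\F_q^A$ is {\em proper} if the $2|A|$ elements $\pm x_a$ are distinct. We write $x_I$ for its restriction to $I\subseteq A$. A probability measure $\mu$ on $\F_q^A$ is {\em $K$-spread} if it is supported on proper vectors and
$$\mu(x_I=u)\leq(K/q)^{|I|}\qquad\mbox{for all }I\subseteq A,\ u\in\F_q^I.$$

A {\em pattern} on $(A,B)$ is an array of elements of $\Z_d$ indexed by the triples $(a,b,\epsilon)\in A\times B\times\{1,-1\}$. Its {\em row} $a$ consists of the entries with first index $a$. For a set $\cE$ of patterns, $\pi(\cE)$ denotes the proportion of all patterns that lie in $\cE$. Vectors $x\in\F_q^A$ and $y\in\F_q^B$ determine the pattern
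$$P(x,y)=\big(\ind(x_a-\epsilon y_b)\big)_{a,b,\epsilon}.$$
For a pattern $\theta$, put
$$\chi_\theta(x,y)=\prod_{a,b,\epsilon}\chi(x_a-\epsilon y_b)^{\theta(a,b,\epsilon)}.$$
Join $a\in A$ to $b\in B$ when $\theta(a,b,\epsilon)\neq0$ for some $\epsilon$. Let $\rho(\theta)$ be the size of a maximum matching in this bipartite graph.

In Lemmas \ref{lem:bias}--\ref{lem:step} we assume that $t\geq1$ and
\begin{equation}\label{eq:standing}
|A|,|B|\leq t,\qquad\Omega\geq2td^{2t},\qquad q\geq\Omega^{72}.
\end{equation}

\begin{lemma}\label{lem:bias}
Let $x$ and $y$ be independent, with $\Omega^2$-spread distributions $\mu$ on $\F_q^A$ and $\nu$ on $\F_q^B$. If $\theta\neq0$ and $f,g$ are functions of modulus at most $1$, then
$$|\E f(x)g(y)\chi_\theta(x,y)|\leq\Omega^{-6\rho(\theta)}.$$
\end{lemma}

\Proof Write $K=\Omega^2$ and $\rho=\rho(\theta)$, and call the expectation $\Sigma$. By K\"onig's theorem the graph of $\theta$ has a vertex cover $U\cup V$ with $U\subseteq A$, $V\subseteq B$ and $|U|+|V|=\rho$. Since $\chi(x_a-\epsilon y_b)=\chi(y_b-\epsilon x_a)$, the two sides play symmetric roles, and we may assume $|U|\geq\rho/2$. A maximum matching joins the vertices $a\in U$ to distinct vertices $b(a)\in B\setminus V$.

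For $a\in U$, let $H_a(x_a,y)$ be the product of the factors of $\chi_\theta$ in row $a$. The other factors depend only on $x$ and $y_V$. For $u\in\F_q^U$ and $v\in\F_q^V$ put
$$F(u,v)=\sum_{y:\,y_V=v}\nu(y)g(y)\prod_{a\in U}H_a(u_a,y).$$
Then
$$|\Sigma|\leq\sum_{u,v}\mu(x_U=u)|F(u,v)|\leq K^{|U|}\sum_v\E_u|F(u,v)|,$$
where $\E_u$ is the uniform average over $\F_q^U$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\Sigma|^2\leq K^{2|U|}q^{|V|}\sum_{y,y':\,y_V=y'_V}\nu(y)\nu(y')\prod_{a\in U}\beta_a(y,y'),
\end{equation}
where $\beta_a(y,y')=q^{-1}\big|\sum_zH_a(z,y)\overline{H_a(z,y')}\big|\leq1$.

Let $Y=\{\pm y_b:b\in B\}$, and suppose that $y'_{b(a)}\notin Y$. As $y'$ is proper, one of the points $\pm y'_{b(a)}$ carries a nonzero exponent in the sum defining $\beta_a$, and no other factor cancels it. Lemma \ref{lem:weil}(1) then gives $\beta_a\leq\kappa:=8t/\sqrt q$. So in all cases $\beta_a\leq\kappa+{\bf 1}[y'_{b(a)}\in Y]$.

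Fix $y$ and $Z\subseteq U$. The vectors $y'$ with $y'_V=y_V$ and $y'_{b(a)}\in Y$ for all $a\in Z$ have $\nu$-measure at most $(2t)^{|Z|}(K/q)^{|V|+|Z|}$. Expanding the product in (\ref{eq:cs}), we obtain
$$|\Sigma|^2\leq K^{2|U|+|V|}(\kappa+2tK/q)^{|U|}\leq K^{2\rho}(10t/\sqrt q)^{\rho/2}.$$
Hence $|\Sigma|\leq(\Omega^2(10t)^{1/4}q^{-1/8})^\rho\leq\Omega^{-6\rho}$. \qed

\begin{lemma}\label{lem:uniform}
Let $\mu$ and $\nu$ be as in Lemma $\ref{lem:bias}$, and put
$$\Lambda(\mu,y)=\sum_{\theta\neq0}|\E_{x\sim\mu}\chi_\theta(x,y)|.$$
\begin{itemize}
\item[$(1)$] For every $y$ and every set $\cE$ of patterns,
$$|\mu(P(x,y)\in\cE)-\pi(\cE)|\leq\Lambda(\mu,y)\pi(\cE).$$
\item[$(2)$] $\E_{y\sim\nu}\Lambda(\mu,y)^2\leq\Omega^{-2}$.
\end{itemize}
\end{lemma}

\Proof For a single pattern, (1) is Fourier inversion on the group of patterns. The general case follows by summation.

For (2), apply Lemma \ref{lem:bias} with $f=1$ and a suitable $g$ of modulus $1$. This gives
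$$\E_y|\E_x\chi_\theta|^2\leq\E_y|\E_x\chi_\theta|\leq\Omega^{-6\rho(\theta)}.$$
A pattern with $\rho(\theta)=\rho$ is determined by a vertex cover of size $\rho$ and the at most $2t\rho$ entries that meet the cover. So there are at most $(2td^{2t})^\rho\leq\Omega^\rho$ such patterns. By Minkowski's inequality,
$$(\E_y\Lambda^2)^{1/2}\leq\sum_{\rho\geq1}\Omega^{\rho}\Omega^{-3\rho}\leq\Omega^{-1}.$$ \qed

\subsection{Imposing a set of patterns}

Let $\cE$ be a nonempty set of patterns on $(A,B)$ and let $M\geq1$. We say that $\cE$ has {\em cost at most $M$} if, for every $I\subseteq A$ and every way of filling the rows in $I$, the proportion of completions that lie in $\cE$ is at most $M^{|I|}\pi(\cE)$.

The next lemma shows that the loss of spread caused by imposing $\cE$ is governed by $M$. In our applications $M$ is far smaller than the number of ways to fill a row.

\begin{lemma}\label{lem:step}
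Let $\cE$ have cost at most $M$. Let $K,m\geq1$ satisfy $K':=512tmM^4K\leq\Omega$. Let $\mu$ be $K$-spread on $\F_q^A$ and let $\nu$ be $\Omega$-spread on $\F_q^B$. Then, for all $y$ outside a set of $\nu$-measure at most $1/m$, there is a $K'$-spread measure supported on
$$\{x:\ \mu(x)>0,\ P(x,y)\in\cE,\ x_a\neq\pm y_b\mbox{ for all }a,b\}.$$
\end{lemma}

\Proof Write $\pi=\pi(\cE)$. For $\emptyset\neq I\subseteq A$ and $u$ with $\mu(x_I=u)>0$, put
$$\varphi_I(u,y)=\pi^{-1}\mu(P(x,y)\in\cE\mid x_I=u).$$
We first prove that
\begin{equation}\label{eq:second}
\E_{y\sim\nu}\sum_u\mu(x_I=u)\varphi_I(u,y)^2\leq8M^{4|I|}.
\end{equation}

Put $K_1=2K^2M^2\leq\Omega^2$, and write $\|\cdot\|$ for total mass. For each $u$ we split the restriction of $\mu$ to $\{x_I=u\}$ into {\em fragments}, in a way that does not depend on $y$. Let $\tau\neq0$ be what remains of this restriction. Choose $J\subseteq A\setminus I$ and $v\in\F_q^J$ with
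$$\tau(x_J=v)\geq(K_1/q)^{|J|}\|\tau\|$$
and with $|J|$ as large as possible; the empty set always qualifies. Remove the restriction $\sigma$ of $\tau$ to $\{x_J=v\}$ as the next fragment, and repeat until nothing remains.

Let $\bar\sigma$ be the projection of $\sigma/\|\sigma\|$ to $A\setminus(I\cup J)$. It is $K_1$-spread, by the maximality of $|J|$. Given $y$, the rows of $P(x,y)$ in $I\cup J$ are constant on the fragment. So Lemma \ref{lem:uniform}(1) and the definition of cost give
$$\sigma(P(x,y)\in\cE)\leq\|\sigma\|\,(1+\Lambda(\bar\sigma,y))\,M^{|I|+|J|}\pi.$$
Let $\alpha_j$ be the total mass, over all $u$, of the fragments with $|J|=j$. By convexity and Lemma \ref{lem:uniform}(2), the left side of (\ref{eq:second}) is at most $4M^{2|I|}\sum_j\alpha_jM^{2j}$.

For a given $u$, consider the first step at which $|J|=j$. At that step
$$\|\tau\|\leq(q/K_1)^j(K/q)^{|I|+j},$$
and all fragments with this $u$ and this $j$ are taken from $\tau$. Summing over the at most $q^{|I|}$ values of $u$ gives $\alpha_j\leq K^{|I|}(K/K_1)^j$. Thus $\alpha_jM^{2j}\leq2^{-j}$ for $j>|I|$. Since $\sum_j\alpha_j=1$, we get
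$$\sum_j\alpha_jM^{2j}\leq M^{2|I|}+1\leq2M^{2|I|},$$
and (\ref{eq:second}) follows.

Now put $R=128tmM^4$. Call $x$ {\em heavy} for $y$ if $\varphi_I(x_I,y)>R^{|I|}$ for some $I\neq\emptyset$. The heavy $x$ with $P(x,y)\in\cE$ have $\mu$-measure at most
$$\pi\sum_{I\neq\emptyset}R^{-|I|}\sum_u\mu(x_I=u)\varphi_I(u,y)^2.$$
By (\ref{eq:second}), the expectation of this quantity is at most
$$\pi\left((1+8M^4/R)^t-1\right)\leq\frac{\pi}{8m}.$$
It therefore exceeds $\pi/4$ with probability at most $1/(2m)$. By Lemma \ref{lem:uniform}(2), we have $\Lambda(\mu,y)>1/4$ with probability at most $16\Omega^{-2}\leq1/(2m)$.

Take any $y$ for which neither event occurs. Let $\mu_1$ be the restriction of $\mu$ to the vectors $x$ that are not heavy and satisfy $P(x,y)\in\cE$. Then $\|\mu_1\|\geq3\pi/4-\pi/4=\pi/2$, and
$$\mu_1(x_I=u)\leq\pi R^{|I|}\mu(x_I=u)\leq\pi(RK/q)^{|I|}\qquad(I\neq\emptyset).$$
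In particular, the vectors with $x_a=\pm y_b$ for some $a,b$ have $\mu_1$-mass at most $2t^2\pi RK/q\leq\pi/4$. Delete them and normalize. The resulting measure is $4RK$-spread, and $4RK=K'$. \qed

\begin{theorem}\label{thm:embed}
Let $d\geq2$, and let a finite set $X$ be partitioned into parts $A_1,\dots,A_m$ of size at most $t$. Prescribe values of $\ind(y_a)$ for all $a\in X$. Prescribe also values of $\ind(y_a-y_b)$ and $\ind(y_a+y_b)$ for each pair $\{a,b\}$ inside a part. For $j<i$, let $\cE_{ij}$ be a set of patterns on $(A_i,A_j)$ of cost at most $M_{ij}$, and put
$$\Gamma=\max_i\sum_{j<i}\log M_{ij},\qquad\Omega=2td^{2t}(512tm)^me^{4\Gamma}.$$
If $q\equiv1\pmod{2d}$ and $q\geq\Omega^{72}$, then some proper $y\in\F_q^X$ takes all the prescribed values and satisfies $P(y_{A_i},y_{A_j})\in\cE_{ij}$ for all $j<i$.
\end{theorem}

\Proof We first define a measure $\mu_i$ on $\F_q^{A_i}$ for each $i$. Choose the coordinates in turn, each uniformly among the values that keep the vector proper and respect the prescriptions inside $A_i$. Each choice is subject to fewer than $2t$ conditions, at distinct points. By Lemma \ref{lem:weil}(2) it has at least $q/d^{2t}-6t\sqrt q\geq q/(2d^{2t})$ possible values. Hence $\mu_i$ is $2d^{2t}$-spread.

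Next we fix $y_{A_1},y_{A_2},\dots$ in turn. Before step $j$, each part $A_i$ with $i\geq j$ carries a measure $\mu_i$ that is $K_{ij}$-spread, where
$$K_{ij}=2d^{2t}\prod_{l<j}(512tmM_{il}^4)\leq\Omega.$$
Every vector in its support meets the prescriptions inside $A_i$ and all the requirements, properness included, between $A_i$ and the parts already fixed.

For each $i>j$, apply Lemma \ref{lem:step} with $\mu=\mu_i$, $\nu=\mu_j$ and $\cE=\cE_{ij}$. There are fewer than $m$ exceptional sets, each of $\mu_j$-measure at most $1/m$. So some vector in the support of $\mu_j$ avoids them all. Take it as $y_{A_j}$, and replace each $\mu_i$, $i>j$, by the measure given by the lemma. After step $m$ we have the required vector. \qed

\subsection{Balanced multisets}

A multiset on $\Z_d$ is {\em balanced} if the multiplicities of any two elements of $\Z_d$ differ by at most one. For $\ell\geq1$ define
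$$w(\ell)=\frac1\ell\sum_{i=1}^\ell\log(1+d/i).$$
This function is decreasing. The inequalities $\log(1+d/i)\leq\log(1+d/\ell)+\log(\ell/i)$ and $\log(1+d/i)\leq d/i$, together with $\sum_{i\leq\ell}\log(\ell/i)\leq\ell$, give
\begin{equation}\label{eq:w}
w(\ell)\leq1+\log(1+d/\ell),\qquad w(\ell)\leq d(1+\log\ell)/\ell.
\end{equation}
Summing these in the same way, we get
\begin{equation}\label{eq:sumw}
\sum_{\ell=1}^Nw(\ell)\leq\min\left\{N\big(2+\log(1+d/N)\big),\ d(1+\log N)^2\right\}.
\end{equation}

\begin{lemma}\label{lem:balanced}
Choose disjoint subsets of $A\times B\times\{1,-1\}$, called {\em pieces}, and assign to each piece a balanced multiset of the same size. Let $\cE$ consist of the patterns in which the entries of every piece form its multiset. Give weight $w(\ell)$ to each position in a piece of size $\ell$, and weight $0$ to all other positions. If every row has total weight at most $\gamma$, then $\cE$ has cost at most $e^\gamma$.
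\end{lemma}

\Proof In a uniformly random pattern the pieces are independent. So it suffices to show that fixing $j$ entries in a piece of size $\ell$ multiplies the probability of its multiset by at most $e^{jw(\ell)}$.

By Bayes' rule, this factor is $d^j$ times the probability that $j$ draws without replacement from the multiset give the fixed values. That probability has denominator $\ell(\ell-1)\cdots(\ell-j+1)$. Since the multiset is balanced, the numerator is zero or a product of $j$ members of $[\lceil i/d\rceil:1\leq i\leq\ell]$. The factor is therefore at most
$$\prod_{i=\ell-j+1}^\ell\frac{d\lceil i/d\rceil}{i}\leq\prod_{i=\ell-j+1}^\ell(1+d/i)\leq e^{jw(\ell)}.$$
The last inequality holds because $1+d/i$ decreases with $i$. \qed

\section{DFs from Paley difference multisets}

Let $p,k,X,n$ be as in (I) or (II), let $n=\lambda d$, and let $q\equiv1\pmod{2d}$. We use the initial block of \cite{cfw}. For a proper $y\in\F_q^X$, let $B_y$ consist of the points $(a,y_a)$ and $(a,-y_a)$, $a\in X$, together with $(0,0)$ in case (I). Put $D_0=[2y_a:a\in X]$. For $h\in\F_p^*$ put
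$$D_h=[y_a-y_b,\ y_a+y_b:\ a,b\in X,\ a-b=h]\cup[y_a:\ a\in X,\ a=\pm h],$$
where the second list is omitted in case (II).

The differences of $B_y$ with first coordinate $h$ have second coordinates $\{1,-1\}\cdot D_h$. The SDF property therefore gives $|D_h|=n$. The lists $D_h$ and $D_{-h}$ agree up to the signs of their members. The next lemma is from \cite{cfw}, and is an instance of Buratti's construction in \cite{b99}.

\begin{lemma}\label{lem:lift}
If every $D_h$ is a $\lambda$-transversal, then the orbit of $B_y$ under the multipliers $(1,s)$, $s\in C_0^{d,q}$, is an $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DF.
\end{lemma}

\Proof The stabilizer of $B_y$ is $\{(1,1),(1,-1)\}$. So the orbit is indexed by a set $S$ of coset representatives for $\{1,-1\}$ in $C_0^{d,q}$. Its differences with first coordinate $h$ have second coordinates $S\cdot\{1,-1\}\cdot D_h=C_0^{d,q}\cdot D_h$. This list covers $\F_q^*$ exactly $\lambda$ times. \qed

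\subsection{A partition of the squares}

For $A,B\subseteq X$, let $A-B$ be the set of differences $a-b$, and let $\ell_{AB}(h)$ be the number of pairs $(a,b)\in A\times B$ with $a-b=h$. These numbers will be the sizes of our pieces, so we want most of them to be large. Put $L=\lceil\log_2p\rceil$.

\begin{lemma}\label{lem:shift}
Let $R\subseteq\F_p$ with $|R|\geq L$. Then $|(R+z)\cap X|\geq|R|/(4L)$ for all but at most $8L\sqrt p$ elements $z\in\F_p$.
\end{lemma}

\Proof Let $R_0$ be an $L$-subset of $\F_p$. If $R_0+z$ misses $X$, then it contains $0$ or consists of nonsquares. By Lemma \ref{lem:weil}(2), applied in $\F_p$ with index $2$, this happens for at most $L+p2^{-L}+2L\sqrt p\leq4L\sqrt p$ values of $z$.

Now take $\lfloor|R|/L\rfloor\geq|R|/(2L)$ disjoint $L$-subsets of $R$. By double counting, there are at most $8L\sqrt p$ values of $z$ for which more than half of their translates miss $X$. \qed

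\begin{lemma}\label{lem:partition}
Let $N>2\sqrt p$ be an integer with $t:=32L^2N<p$. Then $X$ has a partition into $m\leq4p/t$ parts of size at most $t$ such that every part $A$ satisfies
$$\sum_B\sum_{h\in A-B}w(\ell_{AB}(h))\leq32L^2\sqrt p\log p+\frac{8p}{N}\sum_{\ell=1}^Nw(\ell),$$
where $B$ runs over the parts.
\end{lemma}

\Proof Let $r$ be the characteristic of $\F_p$. Choose an additive subgroup $W$ with $|W|\leq t<r|W|$, and an element $v\notin W$. A {\em segment of length $g\leq r$} is a set $z+W+\{0,1,\dots,g-1\}v$. Its {\em end segments} are the unions of its first $e$, or its last $e$, cosets of $W$, for $1\leq e\leq g$. (For prime $p$, the segments are just intervals.)

Put $s=\lfloor t/|W|\rfloor$, so that $1\leq s<r$. Cut each coset of $W+\langle v\rangle$ into $\lceil r/s\rceil$ segments of lengths as equal as possible, and call these segments {\em tiles}. Their lengths differ by at most one and lie between $s/2$ and $s$. Hence each tile has between $t/4$ and $t$ elements, and there are $m\leq4p/t$ tiles.

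Call an end segment of a tile {\em special} if its length is one of $1,2,4,\dots$. Each tile has at most $2L$ special segments. We have
$$m\cdot2L\cdot8L\sqrt p\leq2p^{3/2}/N<p.$$
So by Lemma \ref{lem:shift} we can translate the whole tiling in such a way that every special segment $R$ with $|R|\geq L$ satisfies $|R\cap X|\geq|R|/(4L)$. The parts are the intersections of $X$ with the tiles.

Fix a tile $T$ of length $g$, and put $A=T\cap X$. Call $h$ {\em exceptional} if some special segment $R$ of $T$ with $|R|\geq4L^2$ satisfies
$$|((R\cap X)-h)\cap X|<\frac{|R|}{16L^2}.$$
Lemma \ref{lem:shift}, applied to the sets $R\cap X$, shows that at most $16L^2\sqrt p$ elements are exceptional. Each translate $T-h$ meets at most two tiles, and $w(1)=\log(1+d)\leq\log p$. So the exceptional elements contribute at most $32L^2\sqrt p\log p$ to the double sum.

Now let $T'$ be a tile of length $g'$, let $B=T'\cap X$, and let $h\in A-B$ be nonexceptional. The segment $T'+h$ starts $i$ cosets after the start of $T$, for some $i$ with $-g'<i<g$. Each $i$ corresponds to $|W|$ values of $h$. Since $|g-g'|\leq1$, the set $T\cap(T'+h)$ contains an end segment of $T$ of length
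$$e=\min\{g,g'+i\}\quad\mbox{if }i\leq0,\qquad e=g-i\quad\mbox{if }i>0.$$
Each value of $e$ arises from at most two values of $i$.

This end segment has $u=e|W|$ elements, and it contains a special segment $R$ with $|R|\geq u/2$. If $u\geq8L^2$, then
$$\ell_{AB}(h)\geq|((R\cap X)-h)\cap X|\geq\frac{u}{32L^2}.$$
If $u<8L^2$, then $\ell_{AB}(h)\geq u/(32L^2)$ as well, because $\ell_{AB}(h)\geq1$. As $w$ is decreasing, the nonexceptional elements of $A-B$ contribute at most
$$2|W|\sum_{e=1}^gw\left(\left\lceil\frac{e|W|}{32L^2}\right\rceil\right)\leq2\sum_{u=1}^tw\left(\left\lceil\frac{u}{32L^2}\right\rceil\right)=64L^2\sum_{\ell=1}^Nw(\ell).$$
Multiplying by $m\leq p/(8L^2N)$ finishes the proof. \qed

\subsection{The use of Theorem \ref{thm:embed}}

\noindent{\bf Proof of Theorem \ref{thm:main} \ } By Lemma \ref{lem:lift}, we need a proper $y$ for which every $D_h$ is a $\lambda$-transversal. If $d=1$, any proper $y$ will do, and one exists since (\ref{eq:main}) gives $q>2n$. So let $d\geq2$. We first describe the conditions for an arbitrary partition $A_1,\dots,A_m$ of $X$.

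List $X$ so that $a$ and $-a$ are adjacent whenever they are distinct members of $X$. Prescribe $\ind(y_a)$ to be the position of $a$ in the list, modulo $d$. This makes $D_0$ a $\lambda$-transversal. It also ensures that the at most two members of the form $y_a$ in any other $D_h$ lie in different classes.

For $j<i$, $h\in A_i-A_j$ and $\epsilon=\pm1$, form the piece
$$\{(a,b,\epsilon):\ a\in A_i,\ b\in A_j,\ a-b=h\}.$$
It has size $\ell_{A_iA_j}(h)$, and the corresponding elements $y_a-\epsilon y_b$ belong to $D_h$.

Fix a pair $\{h,-h\}\subseteq\F_p^*$. Up to sign, $D_h$ is made up of three kinds of members:
\begin{itemize}
\item at most two elements $y_a$;
\item elements $y_a\pm y_b$ with $a$ and $b$ in the same part;
\item the elements of the pieces with difference $h$ or $-h$.
\end{itemize}
Order $\Z_d$ so that the classes of the members of the first kind come first. Repeat this ordering $\lambda$ times, to get a sequence of length $n$. Its initial terms account for the members of the first kind. Cut the rest into consecutive runs: a run of length one for each member of the second kind, and a run of the appropriate length for each piece. Every run is a balanced multiset. If all these members and pieces receive their runs, then $D_h$ and $D_{-h}$ are $\lambda$-transversals.

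Doing this for every pair $\{h,-h\}$ defines the prescriptions and the sets $\cE_{ij}$ of Theorem \ref{thm:embed}. A row meets each piece at most once. So by Lemma \ref{lem:balanced} we may take
$$\log M_{ij}=2\sum_{h\in A_i-A_j}w(\ell_{A_iA_j}(h)).$$
It remains to choose the partition so that $\log\Omega$ is at most a constant multiple of the right side of (\ref{eq:main}).

For $p$ below any fixed bound, take a single part and enlarge $c$. For large $p$, use Lemma \ref{lem:partition} with $N$ to be chosen. Since $N>2\sqrt p$, $t=32L^2N$ and $tm\leq4p$, we have
\begin{equation}\label{eq:final}
\log\Omega=O\big(t\log d+m\log p+\Gamma\big)=O\left(N\log^3p+\frac pN\sum_{\ell=1}^Nw(\ell)\right).
\end{equation}

Suppose first that the minimum in (\ref{eq:main}) is $\log\log p$. Take $N=\lceil p/L^3\rceil$. For large $p$ we have $N>2\sqrt p$ and $t<p$. Since $d/N\leq L^3$, the first bound in (\ref{eq:sumw}) shows that (\ref{eq:final}) is $O(p\log\log p)$.

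Otherwise $\sqrt\lambda\geq\log^3p/\log\log p$. Take $N=\lceil3p/\sqrt\lambda\rceil$. Then $N>2\sqrt p$, and $t=O(p\log\log p/\log p)$ is less than $p$ for large $p$. Since $d\leq p/\lambda$, the second bound in (\ref{eq:sumw}) shows that (\ref{eq:final}) is $O(p\log^3p/\sqrt\lambda)$.

In both cases (\ref{eq:main}) implies $q\geq\Omega^{72}$ when $c$ is large enough. Theorem \ref{thm:embed} now supplies $y$. \qed

\begin{corollary}\label{cor:all}
In case {\rm (I)} or {\rm (II)}, let $q\geq(\log p)^{cp}$ be an odd prime power and let $\lambda$ be any positive integer. An $(\F_p\times\F_q,\F_p\times\{0\},k,\lambda)$-DF exists if and only if $\lambda(q-1)\equiv0\pmod{2n}$.
\end{corollary}

\Proof Such a family has $\lambda(q-1)/(2n)$ base blocks, so the congruence is necessary. Conversely, put $\lambda_0=\gcd(\lambda,n)$ and $d=n/\lambda_0$. The congruence gives $d\mid(q-1)/2$. Take $\lambda/\lambda_0$ copies of the family of index $\lambda_0$ given by Theorem \ref{thm:main}. \qed

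\subsection{New $2$-designs}

Proposition \ref{prop:design}, with the design consisting of one block repeated $\lambda$ times, gives the following.

\begin{theorem}\label{thm:designs}
Under the hypotheses of Theorem $\ref{thm:main}$, there is a $2$-$(pq,p,\lambda)$ design in case {\rm (I)} and a $2$-$(pq+1,p+1,\lambda)$ design in case {\rm (II)}. If $p$ and $q$ are distinct primes, these designs are cyclic and $1$-rotational, respectively.
\end{theorem}

Theorem \ref{thm:embed} also applies to Wilson's construction \cite{w} of difference families in $\F_q$. For index one, Buratti and Pasotti \cite{bp} showed that it succeeds for $q>\binom k2^{2k}$.

\begin{theorem}\label{thm:wilson}
There is an absolute constant $c'$ with the following property. Let $k\geq3$, and let $q\equiv1\pmod{k(k-1)}$ be a prime power with $q\geq(\log k)^{c'k}$. Then there is an $(\F_q,\{0\},k,1)$-DF, and hence a $2$-$(q,k,1)$ design, whose base blocks are all multiples of one block.
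\end{theorem}

\Proof Put $d=\binom k2$, and let $S$ be a set of coset representatives for $\{1,-1\}$ in $C_0^{d,q}$. Suppose that the elements $y_a-y_b$, $1\leq b<a\leq k$, lie in distinct classes of index $d$. Then the blocks $\{sy_1,\dots,sy_k\}$, $s\in S$, form the required family.

Split $\{1,\dots,k\}$ into $m=\lceil\log k\rceil$ parts as equally as possible, so that their sizes lie between $k/(2m)$ and $2k/m$. For $j<i$ use the single piece $A_i\times A_j\times\{1\}$. Distribute the $d$ classes, without repetition, among these pieces and the differences inside the parts. Make the other prescriptions of Theorem \ref{thm:embed} arbitrarily.

Each piece has size $\ell\geq k^2/(4m^2)$, so $w(\ell)\leq1+\log(1+2m^2)$ by (\ref{eq:w}). By Lemma \ref{lem:balanced} we may take $\Gamma\leq k(1+\log(1+2m^2))$. With $t=\lceil k/m\rceil$ we have $t\log d=O(k)$, and hence $\log\Omega=O(k\log\log k)$. Theorem \ref{thm:embed} gives the required $y$. \qed

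\section{Concluding remarks}

The constant $c$ is effective but large. Theorem \ref{thm:main} is thus an improvement for large $p$, and it settles none of the small open cases in \cite{cfw}. When $d=1$, or when $d=2$ in case (I), the elementary constructions of \cite{cfw} give better bounds than (\ref{eq:main}).

We do not determine the true threshold for one initial block. There are about $q^n$ vectors $y$. If the cyclotomic classes behaved like independent random colours, each of the $(p+1)/2$ lists $D_{\pm h}$ would be a $\lambda$-transversal with probability $n!/(\lambda!^dd^n)$. This heuristic, which we have not proved, predicts solutions once $\log q$ has order $d\log(2\lambda)$. For $\lambda=1$ it predicts $\log q\approx p/2$, and Theorem \ref{thm:main} is within a factor $O(\log\log p)$ of this value, against a factor of order $\log p$ for Theorem \ref{thm:old}. For fixed $d$ it predicts a bound on $q$ that is polynomial in $p$, and we fall well short of that.

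Both losses come from the restriction $t\log d=O(\log q)$ on the size of a part, which is needed in Lemma \ref{lem:uniform}. It remains open whether one initial block always exists for admissible $q\geq p^{c}(2\lambda)^{cd}$.

\end{document}
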